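\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lmin}{\ell_{\min}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\title{Exact curve counting of given word length:\\ all lengths, the optimal threshold, and other surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the curves of every word length in any mapping class group orbit on the once-punctured torus, and find the optimal length from which the formula of Baroni, Fisac and Liu holds. We also prove that a punctured surface with a standard basis has totient formulas for all its orbits if and only if its complexity is at most one.
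\end{abstract}

\section{Introduction}

Let $T=(\RR^2\setminus\ZZ^2)/\ZZ^2$ be the once-punctured torus, and let $\ta,\tb$ be the basis of $\pi_1(T)$ given by the horizontal and vertical loops. \emph{Curves} are closed, unoriented and taken up to free homotopy. A curve is \emph{essential} if it cannot be homotoped into a neighbourhood of a puncture. Write $\ell(\gamma)$ for the length of a cyclically reduced word representing $\gamma$. The mapping class group $\Mod(T)=\SL_2(\ZZ)$ acts on curves, and we study
\[
N_\gamma(L):=\#\{\gamma'\in\Mod(T)\cdot\gamma\mid \ell(\gamma')=L\}.
\]
Let $\lmin$ be the smallest length in the orbit, and set
\[
\varphi_{P,Q}(L):=\#\{(x,y)\in\ZZ_{\geq1}^2\mid Px+Qy=L,\ \gcd(x,y)=1\}.
\]
Baroni, Fisac and Liu \cite[Theorem 1.1]{BFL} proved that every essential curve satisfies a formula
\begin{equation}\label{eq:BFL}
N_\gamma(L)=m\Big(\sum_{i=1}^N\varphi_{P_i,Q_i}(L-4K_i)+C(L)\Big)\qquad\text{for }L\geq L_0,
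\end{equation}
with $m\in\{2,4\}$ and $C$ periodic and integer-valued. Their coefficients are produced by a rewriting algorithm with an exponential time bound, and they show that $L_0\leq 1+\lmin2^{1+\lmin}$.

We remove the restriction on $L$ and read the coefficients off a picture of $\gamma$. Pull $\gamma$ tight in the flat metric. It becomes a chain of segments from the puncture to itself, given by primitive vectors $v_1,\dots,v_k\in\ZZ^2$. Their classes in $\PP^1(\RR)$ are the \emph{directions} of $\gamma$. Set
\[
\|u\|:=\sum_{j=1}^k|\det(u,v_j)|.
\]
Let $t(u)$ be the number of times that the tight curve turns back from a line parallel to $u$; the precise definition is \eqref{eq:t}. This is an even integer, and it is locally constant on $\PP^1(\RR)$ away from the directions of $\gamma$.

A \emph{slope} is a primitive vector up to sign. A \emph{Farey edge} is a pair of slopes $e=\{u,v\}$ with $|\det(u,v)|=1$, and we set $\ell(e):=\|u\|+\|v\|+t(u)+t(v)$. A Farey edge bounds two open \emph{Farey intervals} in $\PP^1(\RR)$. For $\det(u,v)=1$, we write $I(u,v)$ for the one formed by the vectors $xu+yv$ with $x,y>0$.

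Suppose that $\gamma$ has at least two directions. Let $I_1,\dots,I_N$ be the maximal Farey intervals containing no direction of $\gamma$. Their edges are the sides of an ideal polygon $\Pi$. If $N\geq3$, then $\Pi$ is triangulated by $N-3$ Farey edges, its \emph{diagonals}, and we let $\Theta(L)$ be the number of diagonals with $\ell(e)=L$. If $N=2$, then $\Pi$ is a single edge $e$, and we set $\Theta(L):=-[\ell(e)=L]$. Here and below, $[\,\cdot\,]$ is $1$ if the statement inside holds and $0$ otherwise. For $I_i=I(u,v)$, define
\[
P_i:=\|u\|,\quad Q_i:=\|v\|,\quad 2K_i:=t|_{I_i},\quad \alpha_i:=t(u)-2K_i,\quad \beta_i:=t(v)-2K_i,
\]
\[
\Psi_i(L):=\#\big\{(x,y)\in\ZZ_{\geq1}^2\ \big|\ P_ix+Q_iy+4K_i+\alpha_i[y=1]+\beta_i[x=1]=L,\ \gcd(x,y)=1\big\}.
\]

\begin{theorem}\label{thm:main}
Let $\gamma$ be an essential curve on $T$ with stabilizer $G\leq\Mod(T)$.
\begin{enumerate}
\item If $\gamma$ has at least two directions, then $G$ is finite, $N\leq\lmin$, and for every $L\geq1$,
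\[
N_\gamma(L)=\frac4{|G|}\Big(\sum_{i=1}^N\Psi_i(L)+\Theta(L)\Big).
\]
\item If $\gamma$ has one direction, and $t=2K$ away from it, then for every $L\geq1$,
\[
N_\gamma(L)=m\big(\varphi_{k,k}(L-4K)+[L=\lmin]\big),\qquad m=\frac{4}{|G\cap\{\pm\Id\}|}.
\]
\end{enumerate}
All the coefficients can be computed from a word representing $\gamma$ in polynomial time.
\end{theorem}

To recover \eqref{eq:BFL}, write $L'=L-4K_i$ and put $C:=\sum_iC_i$, where
\[
C_i(L):=[P_i\mid L'-Q_i-\alpha_i]-[P_i\mid L'-Q_i]+[Q_i\mid L'-P_i-\beta_i]-[Q_i\mid L'-P_i].
\]
In the two cases of the theorem, set respectively
\[
F_\gamma(L):=\frac4{|G|}\Big(\sum_{i=1}^N\varphi_{P_i,Q_i}(L-4K_i)+C(L)\Big),\qquad F_\gamma(L):=m\,\varphi_{k,k}(L-4K).
\]
Only $\pm\Id$ preserve a Farey interval. Grouping the $I_i$ into $G$-orbits therefore gives $F_\gamma$ the shape \eqref{eq:BFL}. The exponential bound on $L_0$ can now be replaced by the best possible one.

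\begin{theorem}\label{thm:threshold}
If $\gamma$ is essential and $\lmin\geq6$, then $N_\gamma(L)=F_\gamma(L)$ for all
\[
L\geq L_0:=\Big\lfloor\frac{(\lmin-2)^2}4\Big\rfloor+4.
\]
This is optimal for every value of $\lmin\geq6$. For $\ell\geq 6$, the curve $\ta^{\lceil\ell/2\rceil}\tb^{\lfloor\ell/2\rfloor}$ has $\lmin=\ell$, and no formula \eqref{eq:BFL} holds for it with a smaller $L_0$, whatever its coefficients.
\end{theorem}

\begin{examples}
The three curves below have $G=\{\pm\Id\}$.
\begin{center}
\begin{tabular}{c|l|c}
\toprule
$\gamma$ & $(P_i,Q_i,K_i,\alpha_i,\beta_i)$ & $\Theta(L)$\\
\midrule
$\ta^3\tb^2$ & $(1,1,0,2,2),\ (1,1,1,0,0)$ & $-[L=6]$\\
$\ta^4\tb^2$ & $(2,2,0,2,0),\ (2,2,0,0,2),\ (2,2,1,0,0),\ (2,2,1,0,0)$ & $[L=6]$\\
$\ta^3\tb^3$ & $(3,3,0,0,0),\ (3,3,0,2,0),\ (3,3,0,0,2),\ (3,2,1,0,0),\ (2,3,1,0,0)$ & $2[L=7]$\\
\bottomrule
\end{tabular}
\end{center}
The first two rows give the exceptional values $N_\gamma(5)=8$ and $N_\gamma(6)=10$ that Chas found by computer \cite{Chas}. The third gives the formula listed in \cite[Table 2]{BFL}.
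\end{examples}

Chas' original conjecture \cite[Conjecture 4]{Chas} asks for a sum of values $\varphi((L+j)/k)$ of Euler's function, taken to be zero at non-integers. The tables in \cite{BFL} contain formulas that are not written this way. We decide when such a formula can be rewritten with Euler's function alone.

Let $H_{P,Q}(d)$ count the solutions of $Px+Qy=d$ in $\ZZ_{\geq0}^2$, those with $xy=0$ having weight $1/2$. With $\lambda=\gcd(P,Q)$, the function
\[
E_{P,Q}(d):=H_{P,Q}(d)-[\lambda\mid d]\,\frac{\lambda d}{PQ}
\]
is periodic, so the following criterion is a finite check.

\begin{theorem}\label{thm:chas}
Let $\gamma$ have at least two directions. Then $N_\gamma$ agrees for large $L$ with a rational linear combination of functions $\varphi((L+j)/k)$ if and only if
\[
C=0\qquad\text{and}\qquad\sum_{i:\,K_i=K}E_{P_i,Q_i}=0\quad\text{for every }K.
\]
This fails for $\ta^p\tb^q$ whenever $p,q\geq3$.
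\end{theorem}

Chas also proposed that such patterns extend to other surfaces. Let $\Sigma_{g,n}$ be the oriented surface of genus $g$ with $n\geq1$ punctures, where $2g+n\geq3$. Its mapping classes may permute the punctures. A \emph{cut system} is a set $\Delta$ of disjoint arcs between punctures whose complement is a disc. It is dual to a basis of the fundamental group, in which word length is the intersection number $i(\cdot,\Delta)$. We call the basis \emph{standard} if some puncture is an endpoint of every arc. The usual basis $a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_{n-1}$ is standard.

We allow a much wider class of formulas than \eqref{eq:BFL}. A \emph{quasi-polynomial} is a polynomial whose coefficients are periodic functions $\ZZ\to\QQ$. For a quasi-polynomial $H$, write $(\mu*H)(L)=\sum_{d\mid L}\mu(L/d)H(d)$, where $\mu$ is the M\"obius function, and extend this by zero to $L\leq0$. A \emph{totient expression} is a polynomial, with quasi-polynomial coefficients, in finitely many functions $(\mu*H)(L+j)$. Examples are $\varphi((L+j)/k)$, $\varphi_{P,Q}(L+j)$ and the Jordan totients. By Ehrhart's theorem, so is the number of primitive vectors in a rational polyhedral cone of any dimension at which a positive integral linear form equals $L$.

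\begin{theorem}\label{thm:surfaces}
Fix a standard basis of $\pi_1(\Sigma_{g,n})$. The function $N_\gamma$ agrees for large $L$ with a totient expression for every curve $\gamma$ if and only if $3g-3+n\leq1$. More precisely:
\begin{enumerate}
\item For every essential curve on $\Sigma_{0,4}$ and all large $L$,
\[
N_\gamma(L)=c\Big(\sum_{i=1}^N\varphi_{P_i,Q_i}(L-j_i)+C(L)\Big)
\]
for some $c\in\QQ_{>0}$, integers $P_i,Q_i\geq1$ and $j_i\geq0$, and a periodic function $C$.
\item If $3g-3+n\geq2$, there is a curve on $\Sigma_{g,n}$, given by \eqref{eq:curve}, such that $N_\gamma$ differs from each totient expression at infinitely many $L$.
\end{enumerate}
\end{theorem}

The curve in the second part is built for the purpose, and we make no claim about simple curves on these surfaces. We do not treat closed surfaces or other generating sets.

\subsection*{Related work}

The asymptotic number of curves of a given type was found by McShane and Rivin \cite{MR} for simple geodesics on the once-punctured torus, and by Mirzakhani \cite{Mir08,Mir16} for hyperbolic length in general. Erlandsson, Parlier and Souto \cite{EPS} extended it to word length. Exact counts on $T$ were obtained for small self-intersection numbers by Chas \cite{Chas} and by Fisac and Liu \cite{FL}, and for all types and large lengths in \cite{BFL}. The idea of cutting the orbit into binary trees on which length is affine, with corrections along their boundary rays, comes from \cite{BFL}. Our intervals $I_i$ play the role of their stable subtrees, although our proofs do not use their results.

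Tight curves on the flat punctured torus are the peg-board diagrams of Hanselman, Rasmussen and Watson \cite{HRW}, who express intersection numbers through determinants and local terms at the corners. Proposition \ref{prop:length} is a formula of that kind, and we prove it directly. Section \ref{sec:cong} builds on the way Lehmer \cite{Leh} used prime factors congruent to $1$ to study the distribution of totatives. Finally, Jug\'e \cite{Jug} found that partial sums of $\varphi$ appear when three-strand braids are counted by geometric complexity. Sums of the same kind, with the same origin, are the obstruction in Theorem \ref{thm:surfaces}.

\subsection*{Statement on AI}

This paper was written by a language model. No proof relies on a computer calculation.

\section{Taut polygons}\label{sec:taut}

For a slope $u$, let $\delta_u$ be the image in $T$ of the open segment from $0$ to $u$, and set $f(u):=i(\gamma,\delta_u)$. Let $e_1,e_2$ be the standard basis of $\ZZ^2$. The arcs $\delta_{e_2},\delta_{e_1}$ are dual to $\ta,\tb$, so
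\begin{equation}\label{eq:dual}
\ell(\psi\gamma)=f(\psi^{-1}e_1)+f(\psi^{-1}e_2)\qquad\text{for }\psi\in\SL_2(\ZZ).
\end{equation}
In this section we compute $f$.

A \emph{polygon} is a cyclic sequence $(v_1,\theta_1,\dots,v_k,\theta_k)$ of primitive vectors and real numbers with $\theta_j\equiv\arg v_{j+1}-\arg(-v_j)\pmod{2\pi}$. Draw a small circle around the puncture. The polygon describes the loop that follows the \emph{segment} $v_j$ from this circle back to it, then runs along the circle through the signed angle $\theta_j$, and continues with $v_{j+1}$. We call the circular parts \emph{corners}. The polygon is \emph{taut} if $|\theta_j|\geq\pi$ for all $j$.

\begin{lemma}\label{lem:taut}
Every essential curve is represented by a taut polygon.
\end{lemma}

\begin{proof}
The curve can be pushed onto the union of the circle and the arcs $\delta_{e_1},\delta_{e_2}$, so some polygon represents it. Choose one for which the sum of the Euclidean lengths of the $v_j$ is least. This is possible because only finitely many such sums lie below a given bound.

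Suppose that $|\theta_j|<\pi$. Then $k\geq2$, since $k=1$ forces $\theta_1\equiv\pi$. If $\theta_j=0$, the segments $v_j$ and $v_{j+1}$ cancel. This shortens the polygon, or shows that the curve is inessential.

Otherwise the two segments lift to sides $XY$ and $YZ$ of a lattice triangle, and the corner passes inside the triangle. Take the convex hull of the lattice points of the closed triangle other than $Y$. The part of its boundary that faces $Y$ is a chain of primitive segments from $X$ to $Z$, strictly shorter than $XY\cup YZ$. No lattice point lies between the two paths. We may thus replace $XY\cup YZ$ by this chain, passing its vertices on the side facing $Y$ and adjusting the angles at $X$ and $Z$. This contradicts minimality.
\end{proof}

Fix a taut polygon for $\gamma$. The $j$th corner sweeps an interval $J_j\subset\RR$ of angles, of length $|\theta_j|$. For $u\in\PP^1(\RR)$, let $c_j(u)$ be the number of angles in the interior of $J_j$ that are parallel to $u$. The \emph{type} of the segment $v_j$ is the pair of signs of $\theta_{j-1}$ and $\theta_j$. Let $k(u)$ be the number of segments parallel to $u$, and let $k_{+-}(u)$ and $k_{-+}(u)$ count those of the indicated types. Define
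\begin{equation}\label{eq:t}
t(u):=\sum_{j=1}^k\big(c_j(u)-1\big)+k(u)+k_{+-}(u)+k_{-+}(u).
\end{equation}

\begin{proposition}\label{prop:length}
For every slope $u$, we have $f(u)=\|u\|+t(u)$.
\end{proposition}

\begin{proof}
The preimage of $\delta_u$ in the plane is the family of lines $\det(u,\cdot)\in\ZZ$, cut into pieces by the lattice points. Take the circle so small that each of its lifts meets only one line.

A segment not parallel to $u$ crosses $|\det(u,v_j)|-1$ lines, and the $j$th corner contributes $c_j(u)$ crossings. A segment parallel to $u$ lies on a line. If its type is $++$ or $--$, the loop arrives and leaves on the same side of the line, and we push the segment off to that side. Otherwise we tilt it so that it crosses once. The total number of crossings is $\|u\|+t(u)$.

This number is minimal if consecutive crossings of the lifted loop never lie on the same piece of a line, since the loop then does not backtrack in the tree dual to the lifts of $\delta_u$. Let $\eta$ be the path between two consecutive crossings. A corner adjacent to a segment not parallel to $u$ crosses the line through its centre, because its angle is at least $\pi$. So if $\eta$ meets such a segment, its ends lie on the two different lines bounding a strip. Otherwise $\eta$ is made of half-circles and perturbed parallel segments. These all advance in the same sense along one line, and there is at least one half-circle. Hence a lattice point separates the ends of $\eta$.
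\end{proof}

As $t$ is bounded, $f$ determines the seminorm $\|\cdot\|$. It therefore determines $t$ and the directions of $\gamma$, which are the places where $\|\cdot\|$ is not locally linear. So these data do not depend on the polygon, and they are equivariant. We also have $\ell(e)=f(u)+f(v)$ for $e=\{u,v\}$. In particular, writing $|\cdot|_1$ for the $\ell^1$-norm,
\begin{equation}\label{eq:wordlength}
\ell(\gamma)=\sum_j|v_j|_1+t(e_1)+t(e_2).
\end{equation}
We write $t(u^+)$ and $t(u^-)$ for the values of $t$ just counterclockwise and just clockwise of $u$.

\begin{lemma}\label{lem:t}
The function $t$ takes values in $2\ZZ_{\geq0}$ and is locally constant away from the directions of $\gamma$. Moreover:
\begin{enumerate}
\item $t(u)=t(u^+)+2k_{+-}(u)=t(u^-)+2k_{-+}(u)$;
\item $t(u)\leq f(v)$ for any two distinct slopes $u,v$;
\item if $\gamma$ has at least two directions, then $t$ is positive at each of them.
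\end{enumerate}
\end{lemma}

\begin{proof}
Away from the directions, each $c_j$ is locally constant and at least $1$. In passing from $u$ to $u^+$, the sum $\sum c_j$ grows by the number of lower endpoints of the $J_j$ that are parallel to $u$. A segment $v_j$ gives the lower endpoint of $J_{j-1}$ when $\theta_{j-1}<0$, and that of $J_j$ when $\theta_j>0$. So a parallel segment of type $++$, $--$, $-+$, $+-$ adds $1,1,2,0$ respectively. Its contribution to the last three terms of \eqref{eq:t} is $1,1,2,2$. This proves the first equality in (1), and the second is symmetric. It follows that $t\geq0$. The homology class of $\gamma$ is $\sum v_j$, so $f(u)\equiv\|u\|\pmod2$ and $t$ is even.

For (2), move from $v$ to $u$ counterclockwise. By (1), $t(u)-t(v)$ is at most twice the number of segments of type $-+$ not parallel to $v$. Moving clockwise gives the same bound with type $+-$. The average of the two bounds is at most $\|v\|$.

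For (3), let $u$ be a direction. Every corner that follows a segment not parallel to $u$ has $c_j(u)\geq1$. So does a corner that leads from a parallel segment to a non-parallel one, and there is such a corner. Hence $\sum c_j(u)>k-k(u)$.
\end{proof}

\section{Counting}

We first pass from curves to cut systems. Let $\Delta$ be a cut system on a punctured surface $\Sigma$, and let $G_0$ be a torsion-free subgroup of finite index in $G=\Stab(\gamma)$. The group $\Stab(\Delta)$ is finite, so it acts freely on $\Mod(\Sigma)/G_0$. Counting the cosets $\psi G_0$ with $i(\psi\gamma,\Delta)=L$ in two ways gives
\begin{equation}\label{eq:orbit}
N_\gamma(L)=\frac{|\Stab(\Delta)|}{|G:G_0|}\;\#\{D\in G_0\backslash(\Mod(\Sigma)\cdot\Delta)\mid i(\gamma,D)=L\}.
\end{equation}
On $T$, the cut systems are the Farey edges, and $|\Stab(\Delta)|=4$.

We will use the Stern--Brocot parametrization. The Farey intervals $I(u',v')\subseteq I(u,v)$ correspond bijectively to the coprime pairs $(x,y)\in\ZZ_{\geq1}^2$, through $u'+v'=xu+yv$. Here $u'=u$ exactly when $y=1$, and $v'=v$ exactly when $x=1$. We say that the edge $\{u',v'\}$ and the triangle $\{u',v',u'+v'\}$ lie \emph{under} $I(u,v)$. The intervals $I(e_1,e_2)$ and $I(e_2,-e_1)$ are called the \emph{quadrants}.

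\begin{lemma}\label{lem:polygon}
Let $\gamma$ have at least two directions. The intervals $I_i$ are disjoint and cover all but finitely many points of $\PP^1(\RR)$, and $N\leq\lmin$. Both intervals bounded by a diagonal of $\Pi$ contain a direction.
\end{lemma}

\begin{proof}
Call a Farey interval \emph{free} if it contains no direction. Farey edges do not cross. So two Farey intervals are nested, or disjoint, or together miss at most one point. An infinite increasing union of Farey intervals also misses at most one point. Since there are two directions, every free interval lies in a maximal one, and the maximal ones are disjoint.

Assume that $\ell(\gamma)=\lmin$. Start with the two quadrants, and repeatedly split each interval $I(u,v)$ that is not free at its mediant $u+v$. The intervals containing a given direction $z$ have mediants of strictly increasing norms, between $2$ and $|z|_1$. So we end with at most $2+\sum_z(|z|_1-1)$ free intervals, covering all but finitely many points. This number is at most $\lmin$ by \eqref{eq:wordlength}. Every $I_i$ contains one of these intervals, so $N\leq\lmin$.

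Finally, an interval bounded by a diagonal strictly contains some $I_i$, so it is not free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there are at least two directions. Then $\|\cdot\|$ is a $G$-invariant norm, so $G$ is finite. By \eqref{eq:orbit}, $N_\gamma(L)$ is $4/|G|$ times the number of Farey edges with $\ell(e)=L$.

Each Farey edge is either a diagonal or lies under exactly one $I_i$. The only exception is the edge $\Pi$ when $N=2$, which lies under both intervals, and the definition of $\Theta$ corrects for this. The norm is linear on the closed cone over $I_i$, and $t=2K_i$ on $I_i$. So the edge under $I_i$ with parameters $(x,y)$ has length
\[
P_ix+Q_iy+4K_i+\alpha_i[y=1]+\beta_i[x=1].
\]
This proves (1).

Suppose now that $u$ is the only direction. Then $\gamma$ is disjoint from the simple curve of slope $u$, so it is fixed by the Dehn twist $\tau$ about that curve. Since $G$ fixes the slope $u$, it is $\langle\tau\rangle$ or $\langle\tau,-\Id\rangle$. Choose $v$ with $\det(v,u)=1$. Modulo $\tau$, the Farey edges are $\{u,v\}$ and those under $I(v,v+u)$. The latter have lengths $k(x+y)+4K$. The former has length $t(u)+f(v)\leq2f(v)=2k+4K$ by Lemma \ref{lem:t}, so its length is $\lmin$. Now (2) follows from \eqref{eq:orbit}.

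The running time is treated in Section \ref{sec:algorithm}.
\end{proof}

Next we compare $\Psi_i$ with the corresponding part of $F_\gamma$. We drop the index $i$ from the coefficients.

\begin{lemma}\label{lem:error}
Let $e$ be the edge bounding $I_i$. The difference $\Psi_i(L)-\varphi_{P,Q}(L-4K)-C_i(L)$ vanishes for $L>\ell(e)$. It vanishes for $L>\ell(e)-P$ if $\beta=0$, for $L>\ell(e)-Q$ if $\alpha=0$, and for all $L$ if $\alpha=\beta=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:t}, $\alpha,\beta\geq0$. With $L'=L-4K$ and $S=P+Q$, we have
\begin{align*}
\Psi_i(L)-\varphi_{P,Q}(L')={}&\sum_{x\geq1}\big([L'=Px+Q+\alpha]-[L'=Px+Q]\big)\\
&+\sum_{y\geq1}\big([L'=P+Qy+\beta]-[L'=P+Qy]\big)\\
&+[L'=S+\alpha+\beta]-[L'=S+\alpha]-[L'=S+\beta]+[L'=S].
\end{align*}
The last line is zero if $\alpha\beta=0$. Extending both sums to all of $\ZZ$ turns the first two lines into $C_i(L)$. The claims follow, since $\ell(e)=S+4K+\alpha+\beta$.
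\end{proof}

In particular, $N_\gamma(L)=F_\gamma(L)$ for large $L$.

\begin{example}\label{ex:pq}
Let $\gamma=\ta^p\tb^q$ with $p,q\geq3$, and put $R:=pq-p-q$, so that $R\geq\max(p,q)$. A lift of $\gamma$ is a staircase. Tightening it around the inner corners of its steps gives $v_1=(p-1,1)$ and $v_2=(1,q-1)$, with angles $\pm(\pi+\angle(v_1,v_2))$. So $t=2$ on the closed interval between $v_1$ and $v_2$ in the first quadrant, and $t=0$ elsewhere. It follows that $G=\{\pm\Id\}$. The vertices of $\Pi$ are
\[
e_1,\ (p-1,1),\ \dots,\ (2,1),\ (1,1),\ (1,2),\ \dots,\ (1,q-1),\ e_2,
\]
and their norms are
\[
\|e_1\|=q,\qquad\|(j,1)\|=p-2+j(q-2),\qquad\|(1,j)\|=q-2+j(p-2),\qquad\|e_2\|=p.
\]
In particular $\|v_1\|=\|v_2\|=R$. The diagonals are $\{e_1,(j,1)\}$ for $1\leq j\leq p-2$, of length $p+q+j(q-2)$, and the symmetric ones. Exactly two of them have length $R+4$. Every side has $P_i+Q_i+4K_i\geq p+q$, so $\lmin=p+q$. The only non-zero shifts are $\beta=2$ on $I(e_1,v_1)$ and $\alpha=2$ on $I(v_2,e_2)$. Hence
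\[
C(L)=[R\mid L-p-2]+[R\mid L-q-2]-[R\mid L-p]-[R\mid L-q].
\]
\end{example}

\section{Congruences}\label{sec:cong}

The coefficients in \eqref{eq:BFL} are not unique. To make statements about all possible formulas, we reduce them modulo an integer $M$. Call a quasi-polynomial \emph{integral} if its coefficients take integer values.

\begin{lemma}\label{lem:kill}
Let $H$ be an integral quasi-polynomial whose period divides $M$. If $L$ has a prime factor $p\equiv1\pmod M$, then $M$ divides $(\mu*H)(L)$.
\end{lemma}

\begin{proof}
The value $H(d)\bmod M$ depends only on $d\bmod M$, and
\[
(\mu*H)(L)=\sum_{d\mid L,\ p\nmid d}\mu(d)\Big(H\Big(\frac Ld\Big)-H\Big(\frac L{dp}\Big)\Big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $H_j$ be finitely many quasi-polynomials with $H_j(-d)=-H_j(d)$, indexed by distinct integers $j$, and let $C:\ZZ\to\QQ$ be periodic. If
\[
\sum_j(\mu*H_j)(L-j)+C(L)=0
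\]
for all large $L$, then $C=0$ and all $H_j=0$.
\end{lemma}

\begin{proof}
Clear denominators, and let $M$ be any common multiple of the periods. Choose distinct large primes $p_j\equiv1\pmod M$. Every class modulo $M$ contains large $L$ with $p_j\mid L-j$ for all $j$. By Lemma \ref{lem:kill}, $M$ divides every value of $C$. As $M$ can be arbitrarily large, $C=0$.

Now fix $j$ and $s\geq1$, and take the primes $p_i$ larger than $s$ and all $|i-j|$. By Dirichlet's theorem there is a large prime $p\equiv-1\pmod M$ with $p_i\mid sp+j-i$ for all $i\neq j$. At $L=sp+j$ we get
\[
0\equiv(\mu*H_j)(sp)=\sum_{d\mid s}\mu(s/d)\big(H_j(dp)-H_j(d)\big)\equiv-2(\mu*H_j)(s)\pmod M,
\]
since $H_j(dp)\equiv H_j(-d)=-H_j(d)$. Hence $\mu*H_j=0$, and so $H_j=0$.
\end{proof}

This lemma applies to $H_{P,Q}$. Indeed, choose integers with $Px_0+Qy_0=\lambda=\gcd(P,Q)$. When $\lambda\mid d$, the non-negative solutions of $Px+Qy=d$ correspond to the integers between $-x_0d/Q$ and $y_0d/P$. So
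\[
H_{P,Q}(d)=[\lambda\mid d]\Big(\frac{\lambda d}{PQ}-\omega\Big(\frac{y_0d}P\Big)-\omega\Big(\frac{x_0d}Q\Big)\Big),
\]
where $\omega(x)=x-\lfloor x\rfloor-\frac12$ for $x\notin\ZZ$ and $\omega=0$ on $\ZZ$. This is an odd quasi-polynomial with constant term $E_{P,Q}$. Sorting the solutions by their greatest common divisor gives
\begin{equation}\label{eq:mobius}
(\mu*H_{P,Q})(L)=\varphi_{P,Q}(L)+\tfrac12[L=P]+\tfrac12[L=Q].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:chas}]
Set $H_K:=\sum_{K_i=K}H_{P_i,Q_i}$. For large $L$,
\[
N_\gamma(L)=\frac4{|G|}\Big(\sum_K(\mu*H_K)(L-4K)+C(L)\Big).
\]
Also $\varphi(L/k)=(\mu*H_{k,k})(L)$, and $H_{k,k}(d)=[k\mid d]\,d/k$ has no constant term.

If the conditions of the theorem hold, each $H_K$ is a rational combination of the $H_{k,k}$, which gives the required formula. Conversely, given such a formula, Lemma \ref{lem:rigid} shows that $C=0$ and that each $H_K$ is such a combination. Its constant term is then zero.

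For $\ta^p\tb^q$, Example \ref{ex:pq} shows that $C=0$ only if $\{p+2,q+2\}=\{p,q\}$ as multisets modulo $R$. Taking sums gives $R\mid4$. This is impossible, because $R+1=(p-1)(q-1)$ is composite.
\end{proof}

For Theorem \ref{thm:surfaces} we need a property shared by all totient expressions. Call $F:\ZZ_{\geq1}\to\QQ$ \emph{tame} if its values have a common denominator and the following holds for every $M\geq1$: every infinite arithmetic progression contains an infinite arithmetic progression on which $F$ is constant modulo $M\ZZ$.

By passing to successive subprogressions, we see that tame functions form a $\QQ$-algebra. It contains the quasi-polynomials. It is closed under changing finitely many values and under substitutions $L\mapsto hL+j$ with $h\geq1$. By Lemma \ref{lem:kill} it contains every $\mu*H$: restrict a given progression to the multiples of a suitable large prime. Hence \emph{every function that agrees with a totient expression for large $L$ is tame}.

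\begin{lemma}\label{lem:wild}
Let $\rho:\ZZ\to\ZZ_{\geq0}$ vanish near $-\infty$, and be periodic and not identically zero near $+\infty$. For any integer $\kappa\geq1$, the function $Y(l):=\sum_{s\geq1}\varphi(s)\rho(l-\kappa s)$ is not tame.
\end{lemma}

\begin{proof}
Let $b$ be the eventual period. The function $c(j):=\rho(j)-\rho(j-b)$ vanishes for $|j|>J$, say. Choose a class $j_0$ modulo $b$ on which the eventual value $S$ of $\rho$ is positive. Then $\sum_{j\equiv j_0}c(j)=S$. Put $M:=2S+1$.

Suppose that $Y$ is tame. Then it is constant modulo $M$ on a progression, of difference $h$ say, inside the class $j_0-\kappa$ modulo $b$. For $0<|i|\leq2J+h$, choose distinct large primes $p_i\equiv1\pmod{bM}$. By Dirichlet's theorem there is a large prime $p\equiv-1\pmod{bM}$ with $p_i\mid p+i$ for all these $i$. Thus $M\mid\varphi(p+i)$.

Choose $l_1,l_2$ in the progression with $J<\kappa p-l_1\leq J+h$ and $J<l_2-\kappa p\leq J+h$. Then
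\[
Y(l_2)-Y(l_1)=\sum_{s\geq1}\varphi(s)\sum_{\substack{l_1<l\leq l_2\\ l\equiv j_0-\kappa\ (b)}}c(l-\kappa s).
\]
Only terms with $|s-p|\leq2J+h$ occur, and those with $s\neq p$ are divisible by $M$. For $s=p$ the inner sum is $S$. So $Y(l_2)-Y(l_1)\equiv(p-1)S\equiv1\pmod M$, a contradiction.
\end{proof}

\section{The threshold}

In this section $\ell(\gamma)=\lmin=\ell\geq6$, and
\[
B:=\Big\lfloor\frac{(\ell-2)^2}4\Big\rfloor+3=\ell+\Big\lfloor\frac{(\ell-4)^2}4\Big\rfloor .
\]
We want $N_\gamma(L)=F_\gamma(L)$ for $L>B$. With one direction this is clear from Theorem \ref{thm:main}, so assume that there are at least two.

\begin{lemma}\label{lem:estimate}
Let $I=I(u,v)$ be strictly contained in a quadrant, and let $e=\{u,v\}$.
\begin{enumerate}
\item If $e$ is a diagonal, then $\ell(e)\leq B$.
\item If $I$ is one of the $I_i$, $\alpha_i>0$, and $v$ is a direction, then $\ell(e)\leq B+2[\beta_i=0]$.
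\end{enumerate}
\end{lemma}

\begin{proof}
After a quarter turn, $I$ lies in the first quadrant. Let $w=u+v$ and $s=|w|_1\geq3$. Both coordinates of $w$ lie between $1$ and $s-1$.

Give each segment $z$ of the polygon the \emph{cost} $|\det(u,z)|+|\det(v,z)|$. Add $2$ to this cost if $z$ has type $-+$ and direction in $(e_1,u]$, or type $+-$ and direction in $[v,e_2)$. By Lemma \ref{lem:t}(1), $\ell(e)$ is at most the total cost plus $t(e_1)+t(e_2)$.

If the direction of $z$ is outside $I$, then $|\det(u,z)|+|\det(v,z)|=|\det(w,z)|$. This gives the following bounds.
\begin{itemize}
\item A segment parallel to an axis costs at most $s-1$.
\item Any other segment outside $I$ costs at most $(s-1)|z|_1-(s-2)$. Indeed, $|\det(w,z)|$ is at most $(s-1)(|z|_1-1)-1$ in the first quadrant. In the second, where nothing is added to the cost, it is at most $(s-1)(|z|_1-1)+1$.
\item A segment $z=\pm(xu+yv)$ in $I$ costs $x+y\leq2+|z|_1-s$.
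\end{itemize}
In particular, every segment costs at most $(s-1)|z|_1$.

We now mark one or two segments. In case (1), mark a segment in $I$, which exists by Lemma \ref{lem:polygon}, and put $\varepsilon=0$. In case (2), mark a segment of type $+-$ parallel to $u$, and a segment parallel to $v$, of type $-+$ if $\beta_i>0$. Put $\varepsilon=2[\beta_i=0]$. In both cases the marked segments have total norm $s'\geq s$ and total cost at most $2+\varepsilon+(s'-s)$. Let $\nu$ be the number of unmarked segments that are outside $I$ and not parallel to an axis. By \eqref{eq:wordlength},
\[
\ell(e)\leq2+\varepsilon+(s-1)(\ell-s)-(s-2)\big(\nu+t(e_1)+t(e_2)\big).
\]

The last factor is positive. In case (1) there is a direction outside the closure of $I$. Either it contributes to $\nu$, or it is an axis and Lemma \ref{lem:t}(3) applies. In case (2) we have $t(u)>0$. So either $t(e_1)>0$, or some segment of type $-+$ has direction in $(e_1,u]$, and this segment contributes to $\nu$. Hence
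\[
\ell(e)\leq(s-1)(\ell-s-1)+3+\varepsilon\leq B+\varepsilon.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:big}
If $I_i$ contains a quadrant, then its edge $e$ has $\ell(e)\leq B$.
\end{lemma}

\begin{proof}
Write $I_i=I(u,v)$ and drop the index. By Lemma \ref{lem:t}, $\beta\leq2k(v)\leq2P$, and likewise $\alpha\leq2Q$. The inequality $t(v)\leq f(u)$ gives $\beta\leq P+\alpha$.

The edge $\{e_1,e_2\}$ lies under $I_i$. So $\ell$ is the minimum of $Px+Qy+4K+\alpha[y=1]+\beta[x=1]$ over coprime pairs. The value at a pair with $x\geq3$ and $y\geq2$ is at least the value at $(1,2)$, since $\beta\leq2P$, and symmetrically. Hence the minimum is attained at $(1,1)$, $(2,1)$ or $(1,2)$. In the first case $\ell(e)=\ell$. Otherwise we may assume by symmetry that $\ell=2P+Q+4K+\alpha$. Then
\[
\ell(e)-\ell=\beta-P\leq\min(P,\alpha)\leq\Big\lfloor\frac{\ell-1}3\Big\rfloor\leq\Big\lfloor\frac{(\ell-4)^2}4\Big\rfloor,
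\]
where the last step uses $\ell\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
We show that $\Theta$ and the differences in Lemma \ref{lem:error} vanish for $L>B$. If $N=2$, one of the two intervals contains a quadrant, and Lemma \ref{lem:big} suffices. Let $N\geq3$. A diagonal is either $\{e_1,e_2\}$ or is covered by Lemma \ref{lem:estimate}(1). So $\Theta(L)=0$ for $L>B$.

Let $e=\{u,v\}$ bound $I_i=I(u,v)$. By Lemmas \ref{lem:error} and \ref{lem:big}, we may assume that $I_i$ is strictly contained in a quadrant and that $\alpha,\beta$ are not both zero. After a reflection exchanging the axes if necessary, $\alpha>0$. If $\beta>0$, then $v$ is a direction and $\ell(e)\leq B$ by Lemma \ref{lem:estimate}(2). If $\beta=0$, we need $\ell(e)-P\leq B$, and there are two cases.
\begin{itemize}
\item Suppose that $v$ is a direction. Since $N\geq3$, there is a direction other than $u$ and $v$, so $P\geq2$. Lemma \ref{lem:estimate}(2) gives the claim.
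\item Suppose that $v$ is not a direction. Let $\{u,v,v'\}$ be the triangle of $\Pi$ containing $e$. If $\{v,v'\}$ were a side, the Farey interval from $u$ to $v'$ through $v$ would contain no direction, against the maximality of $I_i$. So it is a diagonal, and Lemma \ref{lem:t}(2) gives
\[
\ell(e)-P=t(u)+f(v)\leq f(v')+f(v)\leq B.
\]
\end{itemize}
This proves the upper bound.

For optimality, take Example \ref{ex:pq} with $p=\lceil\ell/2\rceil$ and $q=\lfloor\ell/2\rfloor$, so that $B=R+4$. Let $F$ be any function of the shape \eqref{eq:BFL} that agrees with $N_\gamma$ for large $L$. Form $\widetilde F$ and $\widetilde F_\gamma$ from $F$ and $F_\gamma$ by replacing each $\varphi_{P,Q}$ with $\mu*H_{P,Q}$. By \eqref{eq:mobius}, this changes finitely many values and $F\leq\widetilde F$. By Lemma \ref{lem:rigid}, $\widetilde F=\widetilde F_\gamma$ everywhere.

Now evaluate at $B$, recalling that $4/|G|=2$. The differences in Lemma \ref{lem:error} vanish for $L>\max(p,q)+2$, and $\Theta(B)=2$. So $N_\gamma(B)=F_\gamma(B)+4$. Among the numbers $P_i+4K_i$ and $Q_i+4K_i$, exactly two equal $B$: they come from $v_1$ and $v_2$, as endpoints of intervals with $K_i=1$. So $\widetilde F_\gamma(B)=F_\gamma(B)+2$. Therefore $F(B)\leq\widetilde F_\gamma(B)<N_\gamma(B)$.
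\end{proof}

\section{Other surfaces}

We now prove Theorem \ref{thm:surfaces}. Inessential curves, and all curves on $\Sigma_{0,3}$, have finite orbits. The torus was treated above. So it remains to prove the two numbered statements.

\subsection{The four-punctured sphere}

Write $\Sigma_{0,4}$ as the quotient of $\RR^2\setminus\ZZ^2$ by the maps $z\mapsto\pm z+2w$ with $w\in\ZZ^2$. The punctures are the elements of $\ZZ^2/2\ZZ^2$. The mapping class group is $\mathrm{PSL}_2(\ZZ)\ltimes(\ZZ/2)^2$, acting by affine maps \cite[Section 2.2]{FM}. There are two straight arcs of each slope $u$, covered by the lines on which $\det(u,\cdot)$ is even and odd respectively. The arc of slope $u$ that starts at a puncture $p$ ends at $p+u$. A standard cut system is a \emph{star}: the three arcs from one puncture whose slopes form a given Farey triangle. The stars form a single orbit.

\begin{proof}[Proof of Theorem \ref{thm:surfaces}(1)]
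The shortening in Lemma \ref{lem:taut} and the minimality argument in Proposition \ref{prop:length} take place in the plane, so they apply here too. Take one period of a taut polygon for $\gamma$, and define $\|\cdot\|$ and $c_j$ as before. Let $t_p(u)$ be the sum of $c_j(u)-1$ over the corners at the puncture $p$.

The number of integers of parity $\epsilon$ strictly between two distinct integers $h,h'$ is $\frac12(|h-h'|-[h\equiv\epsilon]-[h'\equiv\epsilon])$. So if $u$ is not a direction, $\gamma$ meets the arc of slope $u$ from $p$ in
\[
\tfrac12\|u\|+t_p(u)+t_{p+u}(u)
\]
points. As before, it follows that $G=\Stab(\gamma)$ preserves $\|\cdot\|$.

Let $I(u,v)$ contain no direction, so that each $t_p$ is constant on it. The three slopes of a Farey triangle represent the three non-zero classes modulo $2$. Hence the star at $p$ of the triangle under $I(u,v)$ with parameters $(x,y)$ meets $\gamma$ in
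\[
\|u\|x+\|v\|y+3t_p+\sum_{p'\neq p}t_{p'}+\alpha[y=1]+\beta[x=1]
\]
points. Here the constants $\alpha,\beta$ correct the contributions of the two fixed arcs of slopes $u,v$ from $p$.

If there are at least two directions, then $G$ is finite, and all but finitely many triangles lie under exactly one of the finitely many maximal intervals containing no direction. If there is one direction, the Dehn twist about the curve of that slope generates a subgroup $G_0$ of finite index in $G$. Modulo $G_0$, the triangles are two triangles with that direction as a vertex, and those under two Farey intervals. In both cases, \eqref{eq:orbit} and the identity in the proof of Lemma \ref{lem:error} give the formula.
\end{proof}

\subsection{Higher complexity}

Let $\Sigma=\Sigma_{g,n}$ with $3g-3+n\geq2$. Let $\Delta$ be a cut system whose $r=2g+n-1$ arcs all have an end at the puncture $p_0$. The plan is to build a curve whose intersection number with a cut system $D$, taken modulo $2r$, detects whether $D$ contains a prescribed set of arcs. On one residue class, $N_\gamma$ then counts cut systems of a small subsurface.

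We split $\Delta=\Delta_0\sqcup\Delta_1$ as follows. If $g\geq1$, let $\Delta_1$ be two arcs whose copies alternate around the boundary of the complementary disc. Such arcs exist, since otherwise the genus would be zero. If $g=0$, then $\Delta$ joins $p_0$ to each other puncture, and we let $\Delta_1$ be any three of its arcs. In both cases $\Delta_0\neq\emptyset$, because $3g-3+n\geq2$.

Give $\Sigma$ a complete hyperbolic metric of finite area, and make all arcs geodesic. Fix a cusp $\xi\in\partial\mathbb H^2$ above $p_0$ and a generator $\mathtt x$ of its stabilizer. Lift each $\delta\in\Delta$ to a geodesic from $\xi$ to a cusp $\xi_\delta$, above a puncture $p_\delta$, so that all the $\xi_\delta$ lie in one fundamental interval for $\mathtt x$. Let $\mathtt y_\delta$ be the generator of the stabilizer of $\xi_\delta$ that turns in the same sense as $\mathtt x$. Put $\epsilon_\delta=1$ for $\delta\in\Delta_0$ and $\epsilon_\delta=-1$ otherwise. With the factors in any order, define
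\begin{equation}\label{eq:curve}
\gamma:=\prod_{\delta\in\Delta}\big(\mathtt x^{2r}\mathtt y_\delta^{-2r}\big)^{r-1}\,\mathtt x^{2r}\mathtt y_\delta^{2r\epsilon_\delta}.
\end{equation}
For a cut system $D$, let $d_D(p)$ be the number of ends of its arcs at $p$, and set
\[
W(D):=r\sum_{\delta\in\Delta}\big(d_D(p_0)+d_D(p_\delta)\big).
\]

\begin{lemma}\label{lem:detect}
Every cut system $D$ satisfies
\[
i(\gamma,D)=2r\big(W(D)+i(\Delta,D)\big)-2|D\cap\Delta_0|.
\]
\end{lemma}

\begin{proof}
The number $i(\gamma,D)$ is the translation length of $\gamma$ on the tree dual to the lifts of $D$. The axis of $\mathtt x$ consists of the edges dual to the lifts ending at $\xi$, and $\mathtt x$ translates it by $d_D(p_0)\geq1$. The same holds for $\mathtt y_\delta$, with $\xi_\delta$ and $d_D(p_\delta)$.

If $\delta\notin D$, the two axes have no common edge. The geodesic $\xi\xi_\delta$ gives a path of length $i(\delta,D)$ from a vertex $o_\delta$ of the first axis to a vertex of the second. We call it the \emph{bridge}. It shares no edge with either axis. If $\delta\in D$, the axes share exactly one edge, which $\mathtt x$ and $\mathtt y_\delta$ traverse in opposite senses. In that case we let $o_\delta$ be its midpoint, and the bridge is this point. The position of $o_\delta$ on the axis of $\mathtt x$ depends monotonically and $\mathtt x$-equivariantly on $\xi_\delta$. So any two of the $o_\delta$ are at distance at most $d_D(p_0)$.

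Build a $\gamma$-periodic path from translates of the following pieces, one for each factor $\mathtt x^{2r}\mathtt y_\delta^{\pm2r}$. Let $\delta'$ be the arc of the preceding factor. Go along the axis of $\mathtt x$ from $o_{\delta'}$ to $\mathtt x^{2r}o_\delta$. Then follow the $\mathtt x^{2r}$-translate of the path that crosses the bridge, runs along the axis of $\mathtt y_\delta$, and returns over the translated bridge to $\mathtt y_\delta^{\pm2r}o_\delta$.

All the runs along the axis of $\mathtt x$ go in the positive sense, and the offsets between the points $o_\delta$ cancel over a period. So one period has length $2rW(D)+2r\,i(\Delta,D)$. Every run along an axis has length at least $2r-1>1$. Backtracking occurs only when $\delta\in D$ and the exponent of $\mathtt y_\delta$ is positive. In that case the path backtracks along half an edge at each end of the run, and tightening it saves $2$. There are $|D\cap\Delta_0|$ such factors.
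\end{proof}

Only finitely many cut systems have bounded intersection with $\Delta$, so the lemma shows that $\gamma$ has finite stabilizer. Since $0\leq|\Delta_0|-|D\cap\Delta_0|<r$, equation \eqref{eq:orbit} gives a rational $c>0$ with
\begin{equation}\label{eq:Z}
N_\gamma(2rl-2|\Delta_0|)=c\,Z(l),
\end{equation}
where
\[
Z(l):=\#\{D\in\Mod(\Sigma)\cdot\Delta\mid D\supset\Delta_0,\ W(D)+i(\Delta,D)=l\}.
\]

\begin{lemma}\label{lem:Z}
There are $\kappa\in\{1,2\}$ and $\rho$ as in Lemma \ref{lem:wild} such that $Z(l)-\sum_{s\geq1}\varphi(s)\rho(l-\kappa s)$ is a quasi-polynomial for large $l$.
\end{lemma}

\begin{proof}
\emph{Coordinates.} Cut $\Sigma$ along $\Delta_0$. The result $\Sigma'$ is a one-holed torus if $g\geq1$, and a disc with three punctures if $g=0$. Its boundary carries finitely many marked points, which come from punctures. Let $X$ be the flat surface $T$ or $\Sigma_{0,4}$ respectively. We view $\Sigma'$ as $X$ with the puncture $0$ replaced by its circle of directions, and with a collar attached to this circle.

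Let $D\supset\Delta_0$ lie in the orbit of $\Delta$. If $g\geq1$, then $D\setminus\Delta_0$ is a pair of arcs cutting $\Sigma'$ into a disc. If $g=0$, all the arcs of $D$ share a puncture, which is an endpoint of $\Delta_0$. So $D\setminus\Delta_0$ joins the boundary of $\Sigma'$ to its three punctures. Collapsing the collar therefore gives a \emph{cell} $\sigma$, by which we mean a Farey edge if $g\geq1$, and a Farey triangle with its star at $0$ if $g=0$.

Thus $D\setminus\Delta_0$ consists of the straight arcs of $\sigma$, continued to marked points by a \emph{collar system}: a family of non-crossing paths across the collar, up to isotopy fixing their ends. The cell and the collar system determine $D$ and are determined by it. Call the collar system \emph{admissible} if the resulting $D$ is in the orbit of $\Delta$. Let $\sigma_0$ be the cell of $\Delta$.

\emph{Intersections.} We claim that
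\[
i(\Delta,D)=\iota(\sigma)+\chi,
\]
where $\iota(\sigma)$ counts the transverse crossings between the straight arcs of $\sigma_0$ and $\sigma$, and $\chi$ depends only on the relative order of the ends of the two collar systems in the universal cover of the collar.

To see this, lift an arc of $\Delta_1$ and an arc of $D\setminus\Delta_0$ to the universal cover of $\Sigma'$. Suppose that their straight parts are different. These parts project to segments in the plane, and no non-trivial deck transformation fixes both ends of a lifted arc. So at most one of the following occurs, and at most once: the straight parts cross, or enter the same lift of the collar, or end at the same cusp. In the first case the lifts cross essentially. In the second they do so exactly when their ends in the collar are in opposite orders. Otherwise they do not cross. If the straight parts coincide, whether the lifts cross is decided by the order of their outer ends. This proves the claim.

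\emph{Classes of cells.} The vertices of $\sigma_0$ cut $\PP^1(\RR)$ into two or three Farey intervals. With finitely many exceptions, a cell is given by one of these intervals and a coprime pair $(x,y)\neq(1,1)$. For each interval, form three classes of cells, according to whether $x=1$, $y=1$, or $x,y\geq2$. Let each exceptional cell be a class by itself.

Within a class, the slopes of $\sigma$ and $\sigma_0$ have the same cyclic order and the same coincidences. Sliding the inner ends along the circle therefore identifies the collar systems of any two of its cells, and preserves $W$ and $\chi$. It also preserves admissibility. Indeed, a linear map between the two cells extends across the collar to a homeomorphism that fixes $\partial\Sigma'$ and realizes the slide. Extending linear maps in the same way, starting from $\Delta$, shows that every cell has an admissible collar system.

On each infinite class, $\iota(\sigma)=\kappa(x+y)+\text{const}$. If $g\geq1$, straight arcs of distinct slopes $z,z'$ cross $|\det(z,z')|-1$ times. The absolute values of the four determinants add up to $x+y$, so $\kappa=1$. If $g=0$, such arcs cross $\lfloor(|\det(z,z')|-1)/2\rfloor$ times. The absolute values of the nine determinants add up to $4(x+y)$ and exactly three of them are even, so $\kappa=2$.

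\emph{Summation.} Let $\tau$ be the Dehn twist in the collar. The paths of a collar system do not cross, so the admissible systems of a cell form finitely many $\tau$-orbits. Along an orbit, $W$ is constant. For large $|j|$ and each sign of $j$, the value of $\chi$ after applying $\tau^j$ is $b|j|+\text{const}$, where $b>0$ is the number of pairs of paths from the two collar systems. So the number of admissible systems with $W+\chi=j$, as a function of $j$, satisfies the hypotheses on $\rho$ in Lemma \ref{lem:wild}.

An exceptional class thus contributes an eventually periodic function to $Z$. A class with $x=1$ or $y=1$ has one cell for each $s=x+y\geq3$, so its contribution is eventually a quasi-polynomial. A class with $x,y\geq2$ has $\varphi(s)-2$ cells for each $s\geq3$. Together these last classes contribute $\sum_{s\geq3}(\varphi(s)-2)\rho(l-\kappa s)$, with $\rho$ as in Lemma \ref{lem:wild}. The lemma follows.
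\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}(2)]
By Lemmas \ref{lem:wild} and \ref{lem:Z}, the function $Z$ is not tame. By \eqref{eq:Z}, neither is $N_\gamma$. So no totient expression agrees with $N_\gamma$ for all large $L$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

It remains to prove the last assertion of Theorem \ref{thm:main}. Let $\gamma$ be given by a cyclically reduced word of length $\ell$. For a slope $u$, the Euclidean algorithm gives an automorphism of $\pi_1(T)$ that sends $u$ to $e_1$ and sends $\ta,\tb$ to words of length $O(|u|_1)$. Then $f(u)$ is the number of letters $\tb^{\pm1}$ in the cyclic reduction of the image of $\gamma$. So $f(u)$ can be computed in time polynomial in $\ell$ and $|u|_1$. Proceed as follows.

\begin{enumerate}
\item List the slopes with $|u|_1\leq\ell$. They cut $\PP^1(\RR)$ into $O(\ell^2)$ Farey intervals. By \eqref{eq:wordlength}, none of these intervals contains a direction.
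\item For each such interval $I(u,v)$, compute
\[
\|u\|=f(2u+v)-f(u+v),\qquad\|v\|=f(u+2v)-f(u+v).
\]
Compute $t=f-\|\cdot\|$ at $u$, $v$ and $u+v$. The directions are the slopes at which the linear form giving $\|\cdot\|$ changes.
\item If there is only one direction $u$, take a Farey neighbour $v$ of it. Then $k=\|v\|$, $2K=t(v)$ and $\lmin=f(u)+f(v)$. Test on the word whether $-\Id$ fixes $\gamma$, and stop.
\item Otherwise, merge two adjacent intervals whenever their common endpoint is not a direction and the result is a Farey interval. When no merge is left, the intervals are the $I_i$. Read off their coefficients and the lengths of the diagonals.
\item The group $G$ permutes the $I_i$. So it is contained in the set of $2N$ matrices that send $I_1$ to some $I_i$. These have entries of size $O(\ell^2)$. Test each of them on the word.
\end{enumerate}
Each step takes time polynomial in $\ell$.

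\end{document}
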